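\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}{Example}[section]
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bff}{\mathbf{f}}

\title{One-dimensional hypergroups are generated by diffusions\\ but need not be of Sturm--Liouville type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the question whether every hypergroup on an interval comes from a Sturm--Liouville operator. With no smoothness assumption, we show that every hypergroup on $[0,\infty)$ or $[0,1]$ carries a L\'evy process which is a diffusion. Its characters are eigenfunctions of a Feller operator $\frac{\dd}{\dd m}\frac{\dd}{\dd s}$, where $m$ is the Haar measure. We then construct a continuum of hypergroups on $[0,\infty)$ for which $m$ and $s$ are mutually singular. No change of variable turns them into Sturm--Liouville hypergroups.
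\end{abstract}

\noindent\emph{Keywords:} generalized convolution; hypergroup; Krein string; L\'evy process; product formula

\section{Introduction}

The standard way to produce a convolution on an interval is to prove a product formula for the eigenfunctions of an operator $A^{-1}(Au')'$. The radial random walks of Kingman \cite{King} correspond to $A(x)=x^\alpha$. Ch\'ebli \cite{Che} and Zeuner \cite{Z92} treated large classes of weights $A$, and the resulting structures are called Sturm--Liouville hypergroups. The converse problem goes back to Schwartz \cite{Sch} and Zeuner \cite{Z89}. Zeuner proved that a hypergroup on the line or the circle is a group, and that a hypergroup on $[0,\infty)$ or $[0,1]$ is commutative, with its unit at an endpoint. Schwartz, and Connett and Schwartz \cite{CS}, obtained a second order differential equation for the characters under differentiability assumptions on the convolution. To our knowledge it has remained open whether such an equation always exists, and all examples found so far are of Sturm--Liouville type. Further information can be found in \cite{BH,SGY}.

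We answer this question in two parts. Theorems~\ref{t:eq} and~\ref{t:levy} show that the hypergroup axioms alone give a second order equation in Feller's sense, with a speed measure $m$ and a scale measure $s$. Theorem~\ref{t:ex} shows that Feller's generality is needed, since $m$ and $s$ can be mutually singular. Thus the answer to the original question is negative.

Our point of view is taken from Borowiecka-Olszewska, Jasiulis-Go{\l}dyn, Misiewicz and Rosi\'nski \cite{BJMR}. Extending work of Van Thu \cite{Thu}, they study a generalized convolution $\diamond$ through the ordinary Markov processes with transition probabilities $\delta_x\diamond\nu_t$, which exist without any regularity of $\diamond$. We show that the generators of $\diamond$-Poisson processes with small jumps converge to the generator of a diffusion. For the counterexample we go in the opposite direction: we choose a fractal analogue of a Bessel process and find the convolution for which it is a L\'evy process. The ingredients are the self-similar Laplacian on an interval studied by Teplyaev \cite{Tep} and the Darboux--Crum transformation \cite{Crum}. The main work is to prove that the kernel of the product formula is positive at all scales at once.

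Section~\ref{s:def} contains definitions and examples. The diffusion attached to a hypergroup is found in Section~\ref{s:diff}. In Section~\ref{s:string} we estimate the solutions of a self-similar string equation, and in Section~\ref{s:dar} we raise the dimension of this string at the origin. Section~\ref{s:ex} gives the new convolutions.

We write $\mathcal P(I)$ for the set of Borel probability measures on $I$, and $T_a\nu$ for the image of $\nu$ under $x\mapsto ax$. The letter $C$ denotes positive constants whose values may change from line to line.

\section{Hypergroups on an interval}\label{s:def}

\subsection{Definitions}

Let $I$ be $[0,\infty)$ or $[0,1]$, and let $I^\circ$ be $(0,\infty)$ or $(0,1)$, respectively.

\begin{definition}\label{d:hyp}
A \emph{hypergroup} on $I$ is a commutative and associative operation on $\mathcal P(I)$ of the form $\nu_1\diamond\nu_2=\iint\delta_x\diamond\delta_y\,\nu_1(\dd x)\nu_2(\dd y)$ such that
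\begin{enumerate}
\item[(i)] $\delta_0\diamond\delta_x=\delta_x$;
\item[(ii)] $(x,y)\mapsto\delta_x\diamond\delta_y$ is weakly continuous;
\item[(iii)] $\Sigma(x,y):=\supp(\delta_x\diamond\delta_y)$ is compact and is continuous in $(x,y)$ for the Hausdorff metric;
\item[(iv)] $0\in\Sigma(x,y)$ if and only if $x=y$.
\end{enumerate}
\end{definition}

These are exactly the hypergroups in the sense of \cite{Jew,BH} with underlying space $I$ and unit $0$. Indeed, an involutive homeomorphism of $I$ fixing $0$ is the identity, and this forces commutativity.

Put $\tau_yu(x)=\int u\,\dd(\delta_x\diamond\delta_y)$. A \emph{character} is a bounded continuous real function $\chi$ with $\chi(0)=1$ and $\tau_y\chi=\chi(y)\chi$ for all $y$. It is \emph{trivial} if $\chi\equiv1$. We use the following standard facts (see \cite{Jew} and \cite[Chapters 1 and 2]{BH}).
\begin{enumerate}
\item[(H1)] The relation $z\in\Sigma(x,y)$ is symmetric in $x,y,z$.
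\item[(H2)] There is a Haar measure $m$, unique up to a factor. It is a Radon measure with full support, and $m(\dd x)(\delta_x\diamond\delta_y)(\dd z)$ is symmetric in $(x,z)$ for every $y$.
\item[(H3)] Characters satisfy $|\chi|\le1$, and their integrals determine finite signed measures.
\end{enumerate}
By (H3), for a finite signed measure $\nu$,
\begin{equation}\label{e:inv}
\int\chi\,\dd\nu=0\ \text{ for all nontrivial }\chi\quad\Longrightarrow\quad\delta_x\diamond\nu=\nu\ \text{ for all }x.
\end{equation}

Several definitions of a Sturm--Liouville hypergroup are in use. Each of them gives a Haar measure $A(x)\,\dd x$ with $A>0$ and characters that are continuously differentiable on $I^\circ$, so each implies the following property.

\begin{definition}\label{d:SL}
A hypergroup on $I$ is \emph{of Sturm--Liouville type} if, after a homeomorphic change of variable, its Haar measure is equivalent to Lebesgue measure on $I^\circ$ and its characters are locally absolutely continuous there.
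\end{definition}

\subsection*{Examples}

\begin{ex}
The symmetric convolution $\delta_x\diamond\delta_y=\frac12\delta_{|x-y|}+\frac12\delta_{x+y}$ has Haar measure $\dd x$ and characters $\cos(tx)$.
\end{ex}

\begin{ex}\label{x:king}
Let $p\ge1$ be an integer. Kingman's convolution in dimension $2p+1$ has Haar measure $z^{2p}\,\dd z$. For $x,y>0$ it is given by
\[
(\delta_x\diamond\delta_y)(\dd z)=\mathrm{const}\cdot\frac{\Delta^{2p-2}}{(xyz)^{2p-1}}\,z^{2p}\,\dd z,\qquad |x-y|<z<x+y,
\]
where $\Delta$ is the area of the triangle with sides $x,y,z$. Every solution of $(x^{2p}\varphi')'=\mu x^{2p}\varphi$ with $\varphi(0)=1$ satisfies $\tau_y\varphi=\varphi(y)\varphi$; see \cite{King}.
\end{ex}

\subsection{L\'evy processes}

Following \cite[Section 4]{BJMR}, a \emph{$\diamond$-L\'evy process} is a Markov process with transition probabilities $\delta_x\diamond\nu_t$, where $\nu_t\in\mathcal P(I)$ and $\nu_t\diamond\nu_{t'}=\nu_{t+t'}$. The $\diamond$-Poisson process with jump $\varepsilon$ and intensity $q$ corresponds to
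\[
\nu_t=\mathrm e^{-qt}\sum_{k\ge0}\frac{(qt)^k}{k!}\,\delta_\varepsilon^{\diamond k}.
\]
Its generator is $q(\tau_\varepsilon-1)$. By (H2) this process is reversible with respect to $m$. By (i) and (iii) its jumps are small:
\begin{equation}\label{e:loc}
\Sigma(x,\varepsilon)\to\{x\}\quad\text{as }\varepsilon\to0,\text{ uniformly for $x$ in compact sets.}
\end{equation}

\section{The diffusion attached to a hypergroup}\label{s:diff}

Fix a hypergroup on $I$. We first find the intensities for which the Poisson generators converge.

\begin{lemma}\label{l:small}
If $\chi$ is a nontrivial character, then $\chi(\varepsilon)<1$ for all sufficiently small $\varepsilon>0$.
\end{lemma}

\begin{proof}
The set $H=\{\chi=1\}$ is closed. Since $\chi\le1$, we have $\Sigma(x,y)\subset H$ for $x,y\in H$. Suppose that $0<\varepsilon\in H$. Let $U$ be the set of $x$ such that $\Sigma(x,y)$ meets $H$ for some $y\in[0,\varepsilon]$. It contains $0$ and is closed by (iii).

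By (H1), $x\in U$ if and only if $\Sigma(x,z)$ meets $[0,\varepsilon]$ for some $z\in H$. Here $[0,\varepsilon]$ may be replaced by $[0,\varepsilon)$: if $\varepsilon\in\Sigma(x,z)$, then $x\in H$, and $0\in\Sigma(x,x)$. Hence $U$ is also open, and $U=I$. If $H$ contained arbitrarily small positive numbers, \eqref{e:loc} would therefore give $H=I$.
\end{proof}

\begin{lemma}\label{l:ratio}
For nontrivial characters $\chi,\chi_0$, the ratio $R(\varepsilon)=(1-\chi(\varepsilon))/(1-\chi_0(\varepsilon))$ has a limit in $(0,\infty)$ as $\varepsilon\downarrow0$.
\end{lemma}

\begin{proof}
Suppose that $R(\varepsilon_i)\to\lambda<\infty$ for some $\varepsilon_i\downarrow0$. Take $\kappa>\lambda$ and $u=\chi-\kappa\chi_0$. Then
\[
\frac{\tau_{\varepsilon_i}u-u}{1-\chi_0(\varepsilon_i)}\longrightarrow v:=\kappa\chi_0-\lambda\chi .
\]
By \eqref{e:loc}, $u$ has no local maximum at a point where $v>0$. So if $v>0$ on $[0,b]$, the maximum of $u$ on $[0,b]$ is attained only at $b$. For small $b$ the inequality $u(b)>u(0)$ reads $R(b)<\kappa$. Since $v(0)>0$, we get $\limsup R\le\lambda$. Thus $R$ has a limit in $[0,\infty]$.

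If this limit were $0$, the same small $b$ would serve for every $\kappa>0$. Then $R(b)=0$, contrary to Lemma~\ref{l:small}. Exchanging $\chi$ and $\chi_0$ excludes the limit $\infty$.
\end{proof}

Fix a nontrivial character $\chi_0$, let $\lambda_\chi$ be the limit in Lemma~\ref{l:ratio}, and put $\lambda_1=0$. On the linear span $\mathcal D$ of the characters, the Poisson generators converge uniformly:
\[
Lu:=\lim_{\varepsilon\downarrow0}\frac{\tau_\varepsilon u-u}{1-\chi_0(\varepsilon)},\qquad L\chi=-\lambda_\chi\chi .
\]
For $u\in\mathcal D$ define the flux $\Theta_u(y)=\int_{[0,y]}Lu\,\dd m$. Reversibility relates its sign to the monotonicity of $u$.

\begin{lemma}\label{l:flux}
Let $u\in\mathcal D$ and let $x_1<x_2$ be points of $I^\circ$. If $\Theta_u(x_1)>\int_{(x_1,x_2)}|Lu|\,\dd m$, then $u(x_2)\ge u(x_1)$.
\end{lemma}

\begin{proof}
Suppose that $u(x_1)>\ell>u(x_2)$, and put $E=[0,x_1]\cup\{x\in(x_1,x_2):u(x)>\ell\}$. Choose $\delta>0$ such that $u>\ell$ on $[x_1,x_1+\delta]$ and $u<\ell$ on $[x_2-\delta,x_2]$. If $x\in E$, $z\notin E$ and $|x-z|<\delta$, then both points lie in $(x_1,x_2)$, so $u(z)\le\ell<u(x)$. By (H2) and \eqref{e:loc}, for small $\varepsilon$,
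\[
\int_E(\tau_\varepsilon u-u)\,\dd m=\int_E\int_{I\setminus E}\bigl(u(z)-u(x)\bigr)(\delta_x\diamond\delta_\varepsilon)(\dd z)\,m(\dd x)\le0 .
\]
Hence $\int_ELu\,\dd m\le0$, which contradicts the assumption.
\end{proof}

\begin{theorem}\label{t:eq}
Let $\diamond$ be a hypergroup on $I$ with Haar measure $m$. There is an atomless Radon measure $s$ on $I^\circ$, with full support, such that every character satisfies
\begin{equation}\label{e:main}
\chi(x)=1-\lambda_\chi\int_0^x\int_{[0,y]}\chi\,\dd m\;s(\dd y),\qquad x\in I,
\end{equation}
with $\lambda_\chi>0$ for nontrivial $\chi$. The measure $s$ is unique up to a factor. Moreover $\int_{0+}m[0,y]\,s(\dd y)<\infty$, and if $I=[0,1]$, then $\int^{1-}m(y,1]\,s(\dd y)<\infty$.
\end{theorem}

\begin{proof}
Let $y\in I^\circ$, and let $\nu$ be the restriction of $m$ to $[0,y]$ or to $[0,y)$. Since $0\in\supp\nu$, we have $x\in\supp(\delta_x\diamond\nu)$. Thus $\delta_x\diamond\nu\ne\nu$ for $x>y$, and by \eqref{e:inv} there is $v\in\mathcal D$ with $\int Lv\,\dd\nu=2$. Consequently, on a short interval $J=[y,y+\delta]$ or $J=[y-\delta,y]$, respectively, we have $\Theta_v\ge1$ except possibly at the right endpoint, and $\int_{J^\circ}|Lv|\,\dd m\le\frac12$. By Lemma~\ref{l:flux}, $v$ is nondecreasing on $J$.

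Let $u\in\mathcal D$ and let $x_1<x_2$ be points of $J$. Put $\kappa=\Theta_u(x_1)/\Theta_v(x_1)$. Then $|L(u-\kappa v)|\le C$ with $C$ independent of $x_1,x_2$. Lemma~\ref{l:flux} applies to $\eta v\pm(u-\kappa v)$ whenever $\eta>2C\,m(x_1,x_2)$. Therefore
\[
\bigl|u(x_2)-u(x_1)-\kappa\,(v(x_2)-v(x_1))\bigr|\le2C\,m(x_1,x_2)\,\bigl(v(x_2)-v(x_1)\bigr).
\]
The oscillation of $\Theta_u/\Theta_v$ on $[x_1,x_2)$ is also $O(m(x_1,x_2))$. Summing over partitions of $J$ whose open subintervals have uniformly small $m$-measure, we get
\[
\dd u=\Theta_u\,\dd s\ \text{ on }J,\qquad\text{where }\dd s:=\dd v/\Theta_v .
\]
This holds for every $u\in\mathcal D$, so $s$ does not depend on the choice of $v$. The local definitions therefore give an atomless Radon measure on $I^\circ$. It has full support because the characters separate points.

Near $0$ we have $-\Theta_{\chi_0}(y)\asymp m[0,y]$, and $\chi_0$ is bounded. This gives the first integrability condition, and \eqref{e:main} follows on $I^\circ$. Let $I=[0,1]$. Nontrivial characters have $\int\chi\,\dd m=0$ by (H2). One of them has $\chi(1)\ne0$, by \eqref{e:inv} and because $\delta_1\diamond\delta_1\ne\delta_1$. For this character $\Theta_\chi(y)$ has constant sign and is of order $m(y,1]$ near $1$. This gives the second integrability condition and \eqref{e:main} at $x=1$.

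If $(s',\lambda')$ also satisfies \eqref{e:main}, comparison near $0$ shows that $\lambda'_\chi/\lambda_\chi$ is the same for all nontrivial $\chi$. After normalization, $\dd s'=\dd v/\Theta_v$ on each $J$, so $s'=s$.
\end{proof}

Let $X$ be the diffusion on $I$ with generator $\frac{\dd}{\dd m}\frac{\dd}{\dd s}$ and without killing inside $I$; see \cite{IM}. By the integrability conditions, an endpoint belonging to $I$ is either an entrance boundary or a reflecting one, which is sticky if $m$ charges it. If $I=[0,\infty)$, let $\zeta$ be the explosion time of $X$; otherwise put $\zeta=\infty$.

\begin{theorem}\label{t:levy}
The diffusion $X$ does not explode, and it is a $\diamond$-L\'evy process with $\int\chi\,\dd\nu_t=\mathrm e^{-t\lambda_\chi}$.
\end{theorem}

\begin{proof}
Let $P_t$ be the transition kernel of $X$ and put $\nu_t=P_t(0,\cdot)$. By \eqref{e:main} and Dynkin's formula, $\mathrm e^{t\lambda_\chi}\chi(X_t)$ is a local martingale on $[0,\zeta)$. If there is no explosion, then
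\begin{equation}\label{e:Pt}
P_t\chi(x)=\mathrm e^{-t\lambda_\chi}\chi(x)=\int\chi\,\dd(\delta_x\diamond\nu_t)
\end{equation}
for every character, and (H3) gives the result.

Suppose that $X$ explodes. By Feller's test, $\mathbf E_x\zeta=\int_x^\infty m[0,y]\,s(\dd y)<\infty$, and by \eqref{e:main} every character has a limit at infinity. For fixed $y$ the set $\Sigma(x,y)$ leaves every compact set as $x\to\infty$, by (H1) and (iii). Hence $\chi(\infty)\chi(y)=\chi(\infty)$, so nontrivial characters vanish at infinity and still satisfy \eqref{e:Pt}. In particular $\nu_t\neq0$. By \eqref{e:inv}, the measure $\nu=P_t(x,\cdot)-\delta_x\diamond\nu_t$ is translation invariant. For continuous $f$ with compact support, $\int f\,\dd\nu=\int\tau_yf\,\dd\nu\to0$ as $y\to\infty$, so $\nu=0$. Thus $\mathbf P_x(\zeta>t)=\nu_t(I)>0$ does not depend on $x$. This contradicts $\mathbf E_x\zeta\to0$ as $x\to\infty$.
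\end{proof}

\section{A self-similar string}\label{s:string}

We now start the construction of the counterexample. It depends on a parameter $r\in[1,2]$, and all constants $C$ are independent of $r$.

\subsection{Transfer matrices}

Put
\[
a=2+r,\qquad b=2+r^{-1},\qquad B=2+r+r^{-1},\qquad\Lambda=ab=2B+1\ge9 .
\]
For an integer $n\ge0$, let $\gamma_n=r^{j}$, where $j$ is the number of ones in the ternary expansion of $n$. Then $\gamma_{n+1}/\gamma_n=r^{\pm1}$. The interval $[n3^k,(n+1)3^k]$, $k\in\mathbb Z$, is called a \emph{cell} of level $k$ and weight $\gamma_n$. Define measures $m_0$ and $s_0$ on $[0,\infty)$ by giving this cell the masses $a^k\gamma_n$ and $b^k/\gamma_n$, respectively. The definition is consistent, and both measures are atomless with full support.

For $r=1$ both are Lebesgue measure. For $r>1$ the measures $m_0$, $s_0$ and Lebesgue measure are pairwise singular, since the almost sure frequencies of the ternary digit $1$ are $r/(2+r)$, $1/(2r+1)$ and $1/3$.

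For $\mu\in\mathbb C$ consider the solutions $\bff=(f,g)^{\mathsf T}$ of
\begin{equation}\label{e:sys}
\dd f=g\,\dd s_0,\qquad\dd g=\mu f\,\dd m_0 .
\end{equation}
Let $Q(x)$ be the fundamental matrix with $Q(0)$ equal to the identity, and let $\bu,\bv$ be its columns. Then $\det Q=1$. The Picard series shows that $Q$ is entire in $\mu$ and continuous in $(r,x,\mu)$. For $x\le1$ it also shows that the diagonal entries are bounded by $\exp\bigl(2\sqrt{|\mu|\,m_0[0,x]\,s_0[0,x]}\bigr)$, and the other entries by $1+|\mu|$ times this quantity.

Both measures are symmetric on $[0,3^k]$, so
\[
P_k:=Q(3^k)=\begin{pmatrix}c_k&\sigma_k\\ \kappa_k&c_k\end{pmatrix},\qquad\sigma_k\kappa_k=c_k^2-1 .
\]
Write $c=c_0$. Scaling gives $c_k(\mu)=c(\Lambda^k\mu)$ and $\sigma_k(\mu)=b^k\sigma_0(\Lambda^k\mu)$.

On a cell of weight $\gamma$ use the coordinates $(\gamma^{1/2}f,\gamma^{-1/2}g)$. In these coordinates, moving a distance $\xi$ from the left end of the cell is multiplication by $Q(\xi)$. Weights of adjacent cells, of any levels, have ratio $r^{\pm1}$. So passing to the next cell is multiplication by $D^{\pm1}$, where $D=\diag(r^{1/2},r^{-1/2})$. A chain of adjacent cells of levels $k_1,\dots,k_l$ thus has the transfer matrix
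\begin{equation}\label{e:chain}
V=P_{k_l}D^{\pm1}\cdots D^{\pm1}P_{k_1}.
\end{equation}
In particular $P_{k+1}=P_kD^{-1}P_kDP_k$, which gives the decimation formulas (compare \cite{Tep})
\begin{equation}\label{e:dec}
c_{k+1}=c_k(Bc_k^2-B+1),\quad\sigma_{k+1}=\sigma_k(Bc_k^2-r),\quad\kappa_{k+1}=\kappa_k(Bc_k^2-r^{-1}).
\end{equation}
Note that $|c_{k+1}|\ge|c_k|^3$ whenever $|c_k|\ge2$.

By Krein's theory of strings (see \cite{KW}), there is a nonzero measure $\rho$ on $[0,\infty)$ with $\int(1+t)^{-1}\rho(\dd t)<\infty$ such that
\[
h(\mu):=\lim_{k\to\infty}\frac{\sigma_k}{c_k}=\int\frac{\rho(\dd t)}{\mu+t},\qquad\mu\notin(-\infty,0].
\]
By \eqref{e:dec}, the limit also exists locally uniformly on $\{|c|>2\}$, and it continues $h$ analytically to this set. Hence $|c(-t)|\le2$ for $t\in\supp\rho$. The identity $h(\mu)=b\,h(\Lambda\mu)$ gives $\rho(\Lambda E)=a\rho(E)$ for Borel sets $E$. In particular, $\rho\{0\}=0$ and $0$ is an accumulation point of $\supp\rho$.

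\subsection{Estimates of solutions}

The first lemma controls the cells of negative level.

\begin{lemma}\label{l:fine}
There is an absolute constant $A\ge1$ such that, whenever $|c(\mu)|\le20$,
\[
|c'(\mu)|\le C(1+|\mu|)^A,\qquad\|Q(x)\|\le C_N(1+|\mu|)^A\quad(0\le x\le N).
\]
\end{lemma}

\begin{proof}
We have $|c_k|\le20$ for all $k\le0$. Let $J\ge0$ be the least integer with $|\mu|\le\Lambda^J$, so that $J\le1+\log_9(1+|\mu|)$. The derivative of $c_{-J}$ at $\mu$ is bounded, by Cauchy's estimate. The chain rule and \eqref{e:dec} give $|c'(\mu)|\le C^{J+1}$.

Decompose $[0,x]$ into at most $N$ cells of level $0$, then at most two cells of each level $-1,\dots,-J$, and a remainder of length $\xi<3^{-J}$. For $\xi\le 3^{-J}$ we have $\|Q(\xi)\|\le C(1+|\mu|)$. It remains to estimate \eqref{e:chain}, where $l\le N+2J$ and the levels do not increase.

Each entry of $V$ is a sum of at most $2^l$ products. In each product the off-diagonal factors $\sigma$ and $\kappa$ alternate, and the other factors are bounded by $20$. Group the off-diagonal factors in consecutive pairs. For $0\ge k\ge k'$, \eqref{e:dec} gives
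\[
\max\{|\sigma_k\kappa_{k'}|,\,|\kappa_k\sigma_{k'}|\}\le C^{k-k'}|\sigma_{k'}\kappa_{k'}|\le401\,C^{k-k'} .
\]
The differences $k-k'$ over all pairs add up to at most $J$. At most one factor is unpaired, and it is bounded by $C^{J}\|P_{-J}\|$. Returning to the original coordinates costs a factor at most $2^{l}$. Altogether $\|Q(x)\|\le C^{N+J+1}(1+|\mu|)^2$.
\end{proof}

For the cells of nonnegative level we need bounds that are uniform in $x$. We work on
\[
\Omega=\{\mu:10<|c(\mu)|<20\}.
\]
There $|\mu|\ge1$, since $|c|\le\exp(2|\mu|^{1/2})$, and $|c_k|\ge10^{3^k}$ for $k\ge0$. Using principal branches, define the B\"ottcher coordinate of the cubic in \eqref{e:dec}:
\[
G=\sqrt B\,c\,\prod_{k\ge0}\Bigl(1-\frac{B-1}{Bc_k^2}\Bigr)^{3^{-k-1}} .
\]
On $\Omega$, \eqref{e:dec} gives $10\le|G|\le50$ and, uniformly for $k\ge0$,
\begin{equation}\label{e:asy}
\sqrt B\,c_k=G^{3^k}\mathrm e^{O(2^{-k})},\qquad\sigma_k=h\,c_k\,\mathrm e^{O(2^{-k})},\qquad\kappa_k=h^{-1}c_k\,\mathrm e^{O(2^{-k})}.
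\end{equation}
With $k=0$, Lemma~\ref{l:fine} yields $|h|^{\pm1}\le C|\mu|^A$. For $r=1$ we have $c=\cosh\sqrt\mu$, $G=\mathrm e^{\sqrt\mu}$ and $h=1/\sqrt\mu$, where $\operatorname{Re}\sqrt\mu>0$.

Put $\be=h\bu-\bv$. For a solution $\bff=(f,g)^{\mathsf T}$ and $n=\lfloor x\rfloor$, write
\[
Y\bff(x)=\bigl(\gamma_n^{1/2}f(x),\,\gamma_n^{-1/2}g(x)\bigr)^{\mathsf T}.
\]
Call a sequence $x_i\ge1$ \emph{admissible} if its fractional parts converge and its integer parts are constant or tend to infinity.

\begin{lemma}\label{l:coarse}
\begin{enumerate}
\item[(1)] For $\mu\in\Omega$, $x\ge1$ and $n=\lfloor x\rfloor$, the vectors $G^{-n}Y\bu(x)$ and $G^{n}Y\be(x)$ have norm at most $C|\mu|^{2A}$.
\item[(2)] Fix $\mu$ with $10<|\cosh\sqrt\mu|<20$. If $(x_i)$ is admissible and $r_i\to1$, then these vectors, taken at $(r_i,x_i)$, converge. The limits do not depend on the sequence $(r_i)$.
\end{enumerate}
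\end{lemma}

\begin{proof}
Put $H=\diag(1,h)$ and $N_k=G^{-3^k}HP_kH^{-1}$. By \eqref{e:asy},
\[
N_k=\Pi+R_k,\qquad\Pi=\frac1{\sqrt B}\begin{pmatrix}1&1\\1&1\end{pmatrix},\qquad\|R_k\|\le C2^{-k}.
\]
Since $r^{1/2}+r^{-1/2}=\sqrt B$, we have the exact identity
\begin{equation}\label{e:Pi}
\Pi D^{\pm1}\Pi=\Pi .
\end{equation}
Consider a nonempty chain \eqref{e:chain} of total length $\ell$, whose levels are monotone, are all at least $k\ge0$, and occur at most twice each. Then $W=G^{-\ell}HVH^{-1}$ is the same product with $N_{k_j}$ in place of $P_{k_j}$. Expand every factor as $\Pi+R_{k_j}$. By \eqref{e:Pi}, each run of factors $\Pi$ collapses to a single one. So a term with $j$ remainders has norm at most $C^{j+1}$ times the product of their norms. Summing the terms gives
\begin{equation}\label{e:W}
\|W-\Pi\|\le C2^{-k}.
\end{equation}
In particular $\|V^{-1}\|=\|V\|\le C|\mu|^A|G|^\ell$.

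The ternary expansion of $n$ presents $[0,n]$ as such a chain, and $Y\bu(n)=D^{\pm1}V(1,0)^{\mathsf T}$. For $3^K>n$, the interval $[n,3^K]$ is also such a chain, with matrix $V'$, say. Its first cell has weight $\gamma_n$ and its last cell has weight $1$. The solution $\be_K=(\sigma_K/c_K)\bu-\bv$ equals $(0,-1/c_K)^{\mathsf T}$ at $3^K$. Thus
\begin{equation}\label{e:eK}
G^nY\be_K(n)=\frac{G^{3^K}}{c_K}\,\operatorname{adj}\bigl(G^{n-3^K}V'\bigr)\,(0,-1)^{\mathsf T},
\end{equation}
where $\operatorname{adj}$ is the adjugate matrix. Since $\be_K\to\be$ and $Y\bff(x)=Q(x-n)Y\bff(n)$, part (1) follows from \eqref{e:asy} and Lemma~\ref{l:fine}.

For (2), note that $G$, $h$ and each $P_k$ are continuous in $r$. We claim that $W\to\Pi|_{r=1}$ if $r\to1$ and $\ell\to\infty$. Fix $k$, and split the chain into the cells of level at least $k$ and the remaining cells. For large $\ell$ the first part is nonempty, and its product is $\Pi+O(2^{-k})$ by \eqref{e:W}. The second part has at most $2k$ cells, and its product is bounded independently of $k$. In the limit it is absorbed by $\Pi$, because $N_j\Pi=\Pi N_j=\Pi$ and $D$ is the identity for $r=1$. Letting $k\to\infty$ proves the claim.

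The claim gives (2) for $\bu$ when $n_i=\lfloor x_i\rfloor\to\infty$. For constant $n_i$, continuity is enough. For $\be$, choose $K_i$ so large that $3^{K_i}-n_i\to\infty$ and $G^{n_i}Y(\be-\be_{K_i})(n_i)\to0$. The claim and \eqref{e:eK} then give $G^{n_i}Y\be(n_i)\to(1/\sqrt\mu,-1)^{\mathsf T}$.
\end{proof}

\section{Raising the dimension}\label{s:dar}

Averaging an eigenfunction over $[0,x]$ takes Kingman's convolution in dimension $d$ to the one in dimension $d+2$. We apply this step to our string many times, in order to compensate for the powers of $|\mu|$ lost in Section~\ref{s:string}.

Define measures on $(0,\infty)$ recursively by
\[
M_j(x)=m_j(0,x],\qquad\dd m_{j+1}=M_j^2\,\dd s_j,\qquad\dd s_{j+1}=M_j^{-2}\,\dd m_j .
\]
By induction,
\begin{equation}\label{e:scale}
m_j(3E)=a\Lambda^jm_j(E),\qquad s_j(3E)=b\Lambda^{-j}s_j(E).
\end{equation}
Hence $M_j(x)=m_j(x/3,x]/(1-a^{-1}\Lambda^{-j})$ is finite, positive and continuous in $(r,x)$. Given a solution $\bff=(f_0,g_0)^{\mathsf T}$ of \eqref{e:sys}, put
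\begin{equation}\label{e:darb}
f_{j+1}=g_j/M_j,\qquad g_{j+1}=\mu M_jf_j-g_j .
\end{equation}
Differentiation shows that $\dd f_j=g_j\,\dd s_j$ and $\dd g_j=\mu f_j\,\dd m_j$ for every $j$. Each step multiplies the determinant of a pair of solutions by $-\mu$. We write $f_j[\bff]$ when the initial solution has to be named.

For $\bff=\bu$, induction gives $g_j(0+)=0$. So the functions $\varphi^{(j)}_\mu=\mu^{-j}f_j[\bu]$ satisfy
\begin{equation}\label{e:avg}
\varphi_\mu^{(j+1)}(x)=\frac1{M_j(x)}\int_0^x\varphi_\mu^{(j)}\,\dd m_j,\qquad
\varphi_\mu^{(j)}(x)=1+\mu\int_0^x\!\!\int_0^y\varphi_\mu^{(j)}\,\dd m_j\;s_j(\dd y).
\end{equation}
They are entire in $\mu$ and jointly continuous for $x\ge0$, and $\varphi^{(j)}_\mu(3x)=\varphi^{(j)}_{\Lambda\mu}(x)$.

To normalize the solutions, set
\[
w_0(x)=\gamma_{\lfloor x\rfloor},\qquad w_{j+1}=M_j^2/w_j,\qquad q_j=w_j/M_j,\qquad F_j[\bff]=w_j^{1/2}f_j[\bff].
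\]
Then \eqref{e:darb} becomes a recurrence of Bessel type:
\begin{equation}\label{e:rec}
(F_0,F_1)^{\mathsf T}=Y\bff,\qquad F_{j+2}=\mu F_j-q_jF_{j+1}.
\end{equation}
For $r=1$, the function $w_j$ is a constant multiple of $x^{2j}$, and $\dd m_j=w_j\,\dd x$, $\dd s_j=\dd x/w_j$.

\begin{lemma}\label{l:q}
For each $j$, the function $q_j$ is bounded on $[1,\infty)$, uniformly in $r$. If $r_i\to1$ and $x_i\to x\in[1,\infty]$, then $q_j(x_i)\to(2j+1)/x$.
\end{lemma}

\begin{proof}
For finite $x$ the limit follows by continuity. Let $j$ be even. Then $\dd m_j=(w_j/w_0)\,\dd m_0$, and $w_j/w_0$ is a product of powers of $M_0,\dots,M_{j-1}$. By \eqref{e:scale} this product varies by a bounded factor on $[x/3,x]$. Hence
\[
q_j(x)\le C_j\,\gamma_{\lfloor x\rfloor}\big/m_0[x/3,x].
\]
For $x\ge1$, the interval $[x-\frac23,x]\subset[x/3,x]$ contains a cell of level $-1$. Its weight is comparable with $\gamma_{\lfloor x\rfloor}$, so $q_j$ is bounded. If $x\to\infty$ and $r\to1$, then $[x/3,x]$ contains arbitrarily many cells of level $0$ whose weights are within a factor $2$ of $\gamma_{\lfloor x\rfloor}$. So $q_j(x)\to0$. For odd $j$, use $\dd m_j=w_jw_0\,\dd s_0$ in the same way.
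\end{proof}

From now on we fix an even integer
\[
p\ge14A+6
\]
and write $m=m_p$, $s=s_p$, $w=w_p$, $\varphi_\mu=\varphi_\mu^{(p)}$ and $\rho_p(\dd t)=t^p\rho(\dd t)$. By \eqref{e:rec} and Lemma~\ref{l:q},
\begin{equation}\label{e:Fp}
|F_p[\bff](x)|\le C|\mu|^{p/2}\|Y\bff(x)\|,\qquad x\ge1,\ |\mu|\ge1 .
\end{equation}

We recall the expansion theorem for equations with measure coefficients \cite{ET}, in the case of a pair of atomless measures $(m,s)$ with full support in $(0,\infty)$. Suppose that $\infty$ is in the limit point case, and that $0$ is either in the limit point case or regular with the Neumann condition. Let $\varphi_\mu,\vartheta_\mu$ be the first components of two solutions with determinant $1$, entire in $\mu$ and real for real $\mu$. Assume that $\varphi_\mu$ is square integrable near $0$ and satisfies the boundary condition, if there is one. Then there is a unique analytic function $\mathfrak h$ on $\mathbb C\setminus\mathbb R$ such that $\mathfrak h\varphi_\mu-\vartheta_\mu$ is square integrable near $\infty$. Let $\varrho$ be the vague limit of $\pi^{-1}\operatorname{Im}\mathfrak h(-t-\mathrm i\varepsilon)\,\dd t$ as $\varepsilon\downarrow0$. The map $f\mapsto\int f\varphi_{-t}\,\dd m$ is unitary from $L^2(m)$ onto $L^2(\varrho)$, with inverse $g\mapsto\int g(t)\varphi_{-t}\,\varrho(\dd t)$. For the original string $(m_0,s_0)$ we have $\mathfrak h=h$ and $\varrho=\rho$.

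\begin{prop}\label{p:spec}
\begin{enumerate}
\item[(1)] The map $f\mapsto\int f\varphi_{-t}\,\dd m$ is unitary from $L^2(m)$ onto $L^2(\rho_p)$.
\item[(2)] If a finite signed measure $\nu$ with compact support in $[0,\infty)$ satisfies $\int\varphi_\mu\,\dd\nu=0$ for all $\mu$, then $\nu=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Both endpoints are in the limit point case. Indeed, take $\mu=0$. The solution $1$ is not in $L^2(m)$ near $\infty$. The solution $s(x,1]$ is not in $L^2(m)$ near $0$, by \eqref{e:scale} and because $a\Lambda^p(b\Lambda^{-p})^2=b\Lambda^{1-p}<1$.

Take $\vartheta_\mu=f_p[\bv]$; the determinant is $\mu^{-p}(-\mu)^p=1$. For $\mu\in\Omega$, the function
\[
\mu^ph\varphi_\mu-\vartheta_\mu=w^{-1/2}F_p[\be]
\]
is square integrable near $\infty$, since $F_p[\be]$ decays exponentially by Lemma~\ref{l:coarse} and \eqref{e:Fp}, while $w^{-1}$ and $M_p$ grow at most polynomially. The open set $\Omega$ meets both half-planes. Hence $\mathfrak h=\mu^ph$ and $\varrho=\rho_p$.

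(2) By \eqref{e:avg}, $\int\varphi^{(j+1)}_\mu\,\dd\nu=\int\varphi^{(j)}_\mu\,\dd\nu'$, where
\[
\nu'(\dd y)=\nu\{0\}\,\delta_0(\dd y)+\Bigl(\int_{[y,\infty)}M_j^{-1}\,\dd\nu\Bigr)m_j(\dd y).
\]
The measure $\nu'$ is finite with compact support, and it determines $\nu$. So it is enough to treat $\varphi^{(0)}$. Taking $\mu=0$ gives $\nu[0,\infty)=0$. The second equation in \eqref{e:avg} then gives $\int\varphi^{(0)}_\mu g\,\dd m_0=0$ for all $\mu\neq0$, where $g(x)=\int_x^\infty\nu[y,\infty)\,s_0(\dd y)$. This function is continuous with compact support, so it vanishes by the expansion theorem for $(m_0,s_0)$. Hence $\nu=0$.
\end{proof}

\section{Convolutions with singular Haar measure}\label{s:ex}

\subsection{The product formula}

For $t\in\supp\rho$ and $1\le x\le3$, Lemma~\ref{l:fine} and \eqref{e:Fp} give
\begin{equation}\label{e:decay}
|\varphi_{-t}(x)|\le C(1+t)^{A-p/2}.
\end{equation}
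By scaling, such a bound holds locally uniformly on $(0,\infty)$. Therefore
\[
K(x,y,z)=\int\varphi_{-t}(x)\varphi_{-t}(y)\varphi_{-t}(z)\,\rho_p(\dd t)
\]
converges absolutely and is a continuous symmetric function on $(0,\infty)^3$. It satisfies
\begin{equation}\label{e:Ksc}
K(x,y,z)=a\Lambda^pK(3x,3y,3z).
\end{equation}
Put $\widehat K(x,y,z)=\bigl(w(x)w(y)w(z)\bigr)^{1/2}K(x,y,z)$.

We use the Cauchy--Pompeiu formula to move the integral from the spectrum to $\Omega$. Fix a smooth function $\omega$ on $\mathbb C$ with $\omega(\xi)=1$ for $|\xi|\le11$ and $\omega(\xi)=0$ for $|\xi|\ge19$. Let $\dd^2\mu$ denote planar Lebesgue measure.

\begin{lemma}\label{l:area}
For $x,y,z\ge1$,
\begin{equation}\label{e:area}
\widehat K(x,y,z)=-\frac1\pi\int_\Omega\Phi\;\bar\partial(\omega\circ c)\,\dd^2\mu,\qquad
\Phi=\mu^{-2p}F_p[\bu](x)\,F_p[\bu](y)\,F_p[\be](z).
\end{equation}
The integrand is bounded by $C|\mu|^{-3}|G|^{\lfloor x\rfloor+\lfloor y\rfloor-\lfloor z\rfloor}$, with $C$ independent of $x,y,z$ and $r$.
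\end{lemma}

\begin{proof}
The bound follows from \eqref{e:Fp} and Lemmas~\ref{l:fine} and~\ref{l:coarse}, since the total power of $|\mu|$ is $-2p+3(p/2+2A)+A\le-3$.

Now fix $x,y,z$ and $r$. Since $\be=h\bu-\bv$, we have $\Phi=\Phi_1+h\Phi_2$ with $\Phi_1,\Phi_2$ entire and
\[
\Phi_2(\mu)=\bigl(w(x)w(y)w(z)\bigr)^{1/2}\mu^p\varphi_\mu(x)\varphi_\mu(y)\varphi_\mu(z).
\]
By Lemma~\ref{l:fine} and \eqref{e:Fp}, both are $O(|\mu|^{3A-p/2})$, and so $O(|\mu|^{-3})$, on $\{|c|\le20,\ |\mu|\ge1\}$. Put $\omega_R(\mu)=\omega(c(\mu))\,\omega(\mu/R)$ for $R\ge1$. We have $\bar\partial(\mu+t)^{-1}=\pi\delta_{-t}$, and $\omega(c(-t))=1$ on $\supp\rho$. Hence
\[
-\frac1\pi\int_{\mathbb C}\Phi\,\bar\partial\omega_R\,\dd^2\mu=\int\omega(-t/R)\,\Phi_2(-t)\,\rho(\dd t).
\]
The right side tends to $\widehat K(x,y,z)$ as $R\to\infty$. Moreover
\[
\int_{|\mu|\le19R}|h|\,\dd^2\mu\le CR^2\int\frac{\rho(\dd t)}{R+t}=O(R^2).
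\]
So the term on the left in which $\bar\partial$ falls on $\omega(\mu/R)$ is $O(R^{-2})$, and \eqref{e:area} follows.
\end{proof}

\begin{prop}\label{p:prod}
For every $r\in[1,2]$, $K(x,y,z)=0$ unless $|x-y|\le z\le x+y$, and
\begin{equation}\label{e:prod}
\varphi_\mu(x)\varphi_\mu(y)=\int\varphi_\mu(z)K(x,y,z)\,m(\dd z),\qquad x,y>0,\ \mu\in\mathbb C .
\end{equation}
\end{prop}

\begin{proof}
Let $z-x-y=\delta>0$. For large $k$, Lemma~\ref{l:area} and $|G|\ge10$ give
\[
|\widehat K(3^kx,3^ky,3^kz)|\le C\,10^{-3^k\delta}.
\]
By \eqref{e:scale} and \eqref{e:Ksc}, $K(x,y,z)$ equals this value of $\widehat K$ times a factor growing at most exponentially in $k$. Hence $K(x,y,z)=0$. The first assertion follows by symmetry.

By \eqref{e:decay}, the function $t\mapsto\varphi_{-t}(x)\varphi_{-t}(y)$ lies in $L^2(\rho_p)$. Its inverse transform is $K(x,y,\cdot)$, which therefore lies in $L^2(m)$ and has bounded support. By Proposition~\ref{p:spec}(1) and continuity, \eqref{e:prod} holds for $\mu\in-\supp\rho$. Both sides are entire and this set has an accumulation point, so \eqref{e:prod} holds for all $\mu$.
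\end{proof}

\subsection{Positivity}

\begin{prop}\label{p:pos}
There is $r_0>1$ such that, for $1\le r\le r_0$, $K(x,y,z)>0$ whenever $|x-y|<z<x+y$.
\end{prop}

\begin{proof}
We display the dependence on $r$ by a subscript. Put $d=x+y-z$. By symmetry and \eqref{e:Ksc}, it is enough to consider the set
\[
\mathcal T=\{(x,y,z):\ x\le z,\ y\le z,\ 1\le d\le3\}.
\]
On this set $x,y,z\ge d\ge1$.

For $r=1$, Propositions~\ref{p:prod} and~\ref{p:spec}(2) identify $K_1(x,y,z)\,m(\dd z)$ with the measure in Example~\ref{x:king}. Heron's formula reads $16\Delta^2=d(2x-d)(2y-d)(2z+d)$. So, for a constant $\alpha_p>0$,
\[
\widehat K_1(x,y,z)=\alpha_p\Bigl[d\Bigl(2-\frac dx\Bigr)\Bigl(2-\frac dy\Bigr)\Bigl(2+\frac dz\Bigr)\Bigr]^{p-1}\ge\alpha_p\quad\text{on }\mathcal T .
\]
It remains to show that $\widehat K_r\to\widehat K_1$ uniformly on $\mathcal T$ as $r\to1$.

Let $r_i\to1$ and $(x_i,y_i,z_i)\in\mathcal T$. Passing to a subsequence, we may assume that the three coordinate sequences are admissible and that the bounded integer $\lfloor x_i\rfloor+\lfloor y_i\rfloor-\lfloor z_i\rfloor$ is constant. Extend the integrand in \eqref{e:area} by zero outside $\Omega$, and evaluate it at $(r_i,x_i,y_i,z_i)$.

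If $10<|\cosh\sqrt\mu|<20$, it converges to a limit independent of the sequence $(r_i)$, by Lemma~\ref{l:coarse}(2), Lemma~\ref{l:q} and \eqref{e:rec}. For every other $\mu$ it is zero for large $i$. By Lemma~\ref{l:area} it is dominated by $C|\mu|^{-3}\mathbf 1_{\{|\mu|\ge1\}}$, which is integrable. All this applies also to the constant sequence $r_i=1$. Thus $\widehat K_{r_i}(x_i,y_i,z_i)$ and $\widehat K_1(x_i,y_i,z_i)$ have the same limit, which proves the uniform convergence.
\end{proof}

\begin{theorem}\label{t:ex}
For $1<r\le r_0$, the formulas
\[
(\delta_x\diamond\delta_y)(\dd z)=K(x,y,z)\,m(\dd z)\quad(x,y>0),\qquad\delta_0\diamond\delta_x=\delta_x\diamond\delta_0=\delta_x
\]
define a hypergroup on $[0,\infty)$ with the following properties.
\begin{enumerate}
\item[(1)] $\Sigma(x,y)=[\,|x-y|,\,x+y\,]$ and $T_3(\nu\diamond\nu')=T_3\nu\diamond T_3\nu'$.
\item[(2)] Its Haar measure is $m$ and its scale measure is $s$. These two measures and Lebesgue measure are pairwise singular.
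\item[(3)] Every nontrivial character has derivative zero Lebesgue almost everywhere, and $1-\chi(x)\asymp x^\beta$ as $x\to0$, where $\beta=\log_3(5+2r+2r^{-1})>2$.
\item[(4)] It is not of Sturm--Liouville type.
\end{enumerate}
Different values of $r$ give nonisomorphic hypergroups.
\end{theorem}

\begin{proof}
By Propositions~\ref{p:prod} and~\ref{p:pos}, $\delta_x\diamond\delta_y$ is a positive measure with the support stated in (1). Taking $\mu=0$ in \eqref{e:prod} shows that its mass is $1$. Conditions (i), (iii) and (iv) of Definition~\ref{d:hyp} and commutativity are now clear. Associativity follows from \eqref{e:prod} and Proposition~\ref{p:spec}(2). So does (ii), because the supports are locally uniformly bounded and \eqref{e:prod} identifies every weak limit point. The invariance under $T_3$ follows from \eqref{e:scale} and \eqref{e:Ksc}.

Since $K$ is symmetric, $m$ is a Haar measure and each $\tau_x$ is a symmetric contraction of $L^2(m)$. The unitary map of Proposition~\ref{p:spec} turns $\tau_x$ into multiplication by $\varphi_{-t}(x)$. So $|\varphi_{-t}|\le1$ for $t\in\supp\rho$, and these functions are characters. Given $N$, they are positive on $[0,N]$ when $t$ is small. Comparing \eqref{e:avg} with \eqref{e:main}, we see that $s$ is a scale measure in the sense of Theorem~\ref{t:eq}. Since $p$ is even, $m$ is equivalent to $m_0$ and $s$ to $s_0$ on $(0,\infty)$. This proves (2).

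Let $\chi$ be a nontrivial character. By \eqref{e:main}, its Stieltjes measure $\dd\chi$ is nonzero and absolutely continuous with respect to $s$. Hence it is singular with respect to both Lebesgue measure and $m$. Also $1-\chi(x)\sim\lambda_\chi\int_0^xM_p\,\dd s$ as $x\to0$, and this integral is multiplied by $\Lambda=3^\beta$ when $x$ is tripled. This proves (3).

In a hypergroup of Sturm--Liouville type, $\dd\chi$ is absolutely continuous with respect to the Haar measure on $I^\circ$. This property does not depend on the choice of coordinate, so (4) follows.

Finally, an isomorphism between two of these hypergroups is an increasing homeomorphism of $[0,\infty)$ which respects $\max\Sigma(x,y)=x+y$. It is therefore linear and preserves $\beta$, and $\beta$ determines $r$.
\end{proof}

\begin{remark}
For these hypergroups, the identity $\varphi_\mu(3x)=\varphi_{\Lambda\mu}(x)$ shows that the L\'evy process of Theorem~\ref{t:levy} satisfies $\nu_{\Lambda t}=T_3\nu_t$. It has continuous paths and moves on the scale $t^{1/\beta}$, with $1/\beta<1/2$.
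\end{remark}

\begin{remark}
Theorem~\ref{t:eq} attaches a pair $(m,s)$ to every hypergroup on an interval. We do not determine which pairs occur. The number $r_0$ comes from a compactness argument, and we have not estimated it.
\end{remark}

\end{document}
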